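# Differential game invariants: completeness for open postconditions and a reversed hierarchy for closed ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer's *Differential Hybrid Games* introduced the invariant rule DGI and stated that it is sound and that hybrid games subsume differential games. For open postconditions we give a strictly stronger rule with a decidable premise. It is sound, and it is complete for robust safety and for bounded-horizon safety from compact sets against an opponent with convex velocity sets. For closed postconditions both of Platzer's statements fail. DGI is unsound, and no complete replacement exists, because invariance of a compact semialgebraic set is $\Sigma^1_1$-hard. The expressiveness hierarchy is reversed: one control-affine differential game with a closed postcondition can express any formula about hybrid games, and some such games define sets that no formula about hybrid games defines.

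## 1. Introduction

### 1.1 Setting

We use the semantics of [1] unchanged and work in ZFC. *Semialgebraic* means definable in the real field without parameters. We identify formulas with the sets they define.

A *game* $G$ is an equation
$$x'=f(x,y,z),\qquad x\in\mathbb R^n,\ y\in Y,\ z\in Z.$$
Demon controls $y$ and Angel controls $z$. The sets $Y,Z$ are nonempty, compact and semialgebraic. As in [1], $f$ is bounded and is built from rational polynomials, $\min$ and $\max$, so it is locally Lipschitz.

Controls are measurable functions on $[0,T]$. A *strategy* $\beta$ of Angel maps Demon's controls to hers nonanticipatively: if $y=\tilde y$ a.e. on $[0,s]$, then $\beta(y)=\beta(\tilde y)$ a.e. on $[0,s]$. Strategies can be restricted or extended to other horizons. Demon's winning region for a postcondition $F$ is
$$[G]F=\{\xi:\ \forall T\ \forall\beta\ \exists y\ \forall t\in[0,T]\quad x(t;\xi,y,\beta(y))\in F\}.$$
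The set $F$ is *invariant* if $F\subseteq[G]F$.

Against a given $\beta$, Demon can *play in steps*: he defines $y$ on consecutive intervals, each time using the trajectory so far. By nonanticipativity, later choices do not change earlier states. This also holds for an infinite sequence of intervals, after whose limit he may continue.

### 1.2 Previous results

Let $F$ be built by $\wedge,\vee$ from polynomial atoms $g_i>0$ and $g_i\ge0$. Platzer's rule DGI infers $F\to[G]F$ from
$$\forall x\ \exists y\in Y\ \forall z\in Z\quad \bigwedge_i\nabla g_i(x)\cdot f(x,y,z)\ge0.\tag{1}$$
The main theorem of [1] asserts that DGI is sound. No completeness result for differential games is given there.

That paper also compares the differential game logics of hybrid games (HG), differential games (DG) and their combination (DHG). For open or closed postconditions it asserts the following order of expressive power:
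$$\mathrm{dGL}_{DG}<\mathrm{dGL}_{HG}\equiv\mathrm{dGL}_{DHG}.\tag{2}$$

The later completeness theorems that I know concern differential equations without continuous-time players.

- Platzer and Tan [2] completely axiomatized semialgebraic invariance, which is decidable in that setting.
- Platzer and Qian proved completeness on bounded horizons for compact initial sets and open postconditions [3], and then for a form of robust safety without positive separation [4].
- Converse barrier theorems cover robustly safe equations and inclusions [5]. Panja and Platzer [6] give sound rules for control invariance.

On the analytic side, Krasovskii and Subbotin [7] and Cardaliaguet [8] characterized *approximate* invariance of closed sets in games. Hirsch et al. [9] recently gave counterexamples about the outcome of a game on the zero level set of its value function.

### 1.3 New results

Put $h(x,p)=\min_{y\in Y}\max_{z\in Z}p\cdot f(x,y,z)$. This function is continuous, and positively homogeneous in $p$. For a closed set $C$, Cardaliaguet's *leadership condition* is
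$$\mathrm{Lead}(C):\quad h(x,u-x)\le0\ \text{ whenever $x$ is a nearest point of $C$ to $u\in\mathbb R^n$}.$$
For semialgebraic $K$, open semialgebraic $F$, and a semialgebraic family of closed sets $C_\xi$, consider the rule
$$\frac{\forall\xi\in K\ \big(\xi\in C_\xi\ \wedge\ C_\xi\subseteq F\ \wedge\ \mathrm{Lead}(C_\xi)\big)}{K\to[G]F}\tag{LI}$$
Its premise is a sentence of real arithmetic, hence decidable. Let $G_\varepsilon$ be the game $x'=f+d$, where Angel also controls $d$ with $|d|\le\varepsilon$.

**Theorem 1 (soundness and completeness).** Let $K,F$ be semialgebraic, with $F$ open.

(a) LI is sound.

(b) If $K\subseteq I\subseteq F$ for a formula $I$ satisfying (1), then LI proves $K\to[G]F$. There are also formulas proved by LI for which no such $I$ exists.

(c) One application of LI proves $K\to[G]F$ in each of the following cases.

- **(B)** The formula is valid, $K$ is compact, every set $f(x,y,Z)$ is convex, $G$ has a clock $t'=1$, and $F\supseteq\{t\ge T_0\}$ for a rational $T_0$.
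- **(R)** $K\subseteq[G_\varepsilon]S$ for some $\varepsilon>0$ and some compact $S\subseteq F$.

The certificate $C$ can be chosen independent of $\xi$. It is a finite union of rational closed balls, together with $\{t\ge T_0\}$ in case (B).

Case (B) is the two-player counterpart of the open safety theorem of [3]. It assumes no robustness and no convexity for Demon. Case (R) has an unbounded horizon and assumes no convexity at all. Soundness and the kernel construction in the proof are classical [7, 8]. The finite certificates and the resulting completeness are new.

Call a game *affine* if $f=f_0(x)+f_1(x)y+f_2(x)z$ and $Y,Z$ are boxes. Such games satisfy Isaacs' condition and have convex velocity sets for both players.

**Theorem 2 (the hierarchy is reversed).**

(a) For every $\mathrm{dGL}_{HG}$ formula $\varphi(e)$ there are an affine game $G$, a closed semialgebraic $F$ and a rational vector $\xi_0$ such that $\varphi(e)\iff(e,\xi_0)\in[G]F$.

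(b) For some affine $G$ and closed semialgebraic $F$, the set $[G]F$ is not definable in $\mathrm{dGL}_{HG}$, even with real parameters.

Hence, contrary to (2), $\ \mathrm{dGL}_{HG}<\mathrm{dGL}_{DG}\le\mathrm{dGL}_{DHG}$.

**Theorem 3 (limits of completeness).**

(a) Invariance of compact semialgebraic sets is $\Sigma^1_1$-hard, even if Angel has no control input.

(b) If, in case (B), $F$ is taken closed instead of open, or convexity is dropped, then the set of valid formulas is not arithmetical. This holds even when $K$ is a point.

So none of the classes in Theorem 3 has a sound and complete effective calculus.

The proofs of Theorems 2 and 3 compress infinitely many steps into finite time. This idea comes from work on discontinuous systems by Asarin and Maler and by Bournez [10]. Miller [11] proved $\Sigma^1_1$-completeness of the existence of Zeno runs in hybrid automata. Here the dynamics is Lipschitz and has no discrete transitions, and in Theorem 2 it simulates infinite games with real moves.

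## 2. DGI on closed sets

**Counterexample.** Let $x'=2y+z$, $w'=0$, with $Y=Z=[-1,1]$. Let $F$ be the disc $1-x^2-w^2\ge0$. Premise (1) holds with $y=-\operatorname{sign}x$.

Start at $(x,w)=(0,1)$. Angel plays $z(t)=1$ if $y(t)\ge0$ and $z(t)=-1$ otherwise. Then $|x'|\ge1$ a.e., so $x$ is not identically zero and the state leaves $F$. Thus DGI is unsound.

The closed case in [1] rests on the lemma "Closed signs of values". Its proof treats the measurable controls as a closed subset of $Y^{[0,T]}$, but they are only sequentially closed.

The exact criterion is as follows. A strategy depending on germs of controls also appears in an example of [9].

**Proposition 4.** A closed set $F$ is invariant if and only if, for every $\xi\in F$, there is a control $y$ such that for every control $z$ the trajectory from $\xi$ stays in $F$ for some positive time.

*Proof.* Assume the condition and fix $\xi\in F$, $T$ and $\beta$. Consider the controls on intervals $[0,s]\subseteq[0,T]$, up to null sets, that keep the state in $F$ against $\beta$. Order them by extension. Every chain has a countable cofinal subchain, and so has an upper bound because $F$ is closed. By Zorn's lemma there is a maximal element. It has $s=T$, since otherwise the condition at $x(s)$ would extend it.

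Suppose the condition fails at $\xi$. Call two controls equivalent if they agree a.e. on some $[0,\delta]$ with $\delta>0$. In each class choose a representative $y^*$, and choose $z^*$ such that $(y^*,z^*)$ leaves $F$ at arbitrarily small times. Put $\beta(y)=z^*$ for every $y$ in the class. This is nonanticipative. The trajectory of $(y,\beta(y))$ initially agrees with that of $(y^*,z^*)$, so it leaves $F$. ∎

In particular, for $F$ built from atoms $g_i\ge0$, DGI becomes sound if (1) is replaced by
$$\forall x\in F\ \exists y\in Y\ \forall z\in Z\quad\bigwedge_i\big(g_i(x)=0\to\nabla g_i(x)\cdot f(x,y,z)>0\big).$$
Indeed, the constant control $y$ keeps all true atoms true for a short time.

## 3. Proof of Theorem 1

Let $|f|\le B$. Write $S^\eta$ for the closed $\eta$-neighbourhood of a set $S$.

### 3.1 Soundness

We use extremal aiming [7]. Fix $\xi\in K$, $C=C_\xi$, $T$ and $\beta$. Let $L$ be a Lipschitz constant of $f$ in $x$ on the closed ball $\Omega$ of radius $2BT$ about $\xi$.

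Demon plays in steps of length $\tau$. At the start of step $k$ the state is $x_k$. He takes a nearest point $c_k\in C$, which lies in $\Omega$. He then holds a value $y_k$ such that $(x_k-c_k)\cdot f(c_k,y_k,z)\le0$ for all $z$. During the step, $\phi=|x-c_k|^2$ satisfies
$$\phi'\le 2L\phi+2(x-c_k)\cdot f(c_k,y_k,z)\le2L\phi+2B^2\tau .$$
Initially $\phi=0$, and passing from $c_k$ to $c_{k+1}$ does not increase $\phi$. Hence $\phi\le2B^2\tau Te^{2LT}$ throughout. The compact set $C\cap\Omega$ lies in the open set $F$, so for small $\tau$ the trajectory stays in $F$. ∎

### 3.2 Completeness

We may assume $F\ne\mathbb R^n$. Put $H=\{t\ge T_0\}$ in case (B) and $H=\emptyset$ in case (R).

**Step 1: a margin.** We find $\varepsilon>0$ and a closed set $S$ with
$$K\subseteq[G_\varepsilon]S,\qquad \operatorname{dist}(S,F^c)\ge\varepsilon.\tag{3}$$
In case (R), just decrease $\varepsilon$.

In case (B), there are a time $T$ and a closed ball $\Omega$ such that every trajectory of $G_{1/2}$ from $K$ stays in $\Omega$ until time $T$ and in $\{t\ge T_0+2\}$ afterwards. We claim that for some $k\ge2$,
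$$K\subseteq[G_{1/k}]\{x:\operatorname{dist}(x,F^c)\ge1/k\}.$$

Suppose not. For each $k$, some strategy of Angel in $G_{1/k}$, from some $\xi_k\in K$, forces distance less than $1/k$ from $F^c$. This must happen by time $T$. Let $x_k[y]$ be the resulting trajectory against the control $y$.

By Arzelà–Ascoli, all these trajectories lie in one compact subset of $C([0,T],\mathbb R^n)$. Fix a nonprincipal ultrafilter on $\mathbb N$, and let $x[y]$ be the limit of $x_k[y]$ along it. Then:

- $x[y]$ starts at a point $\xi\in K$ that does not depend on $y$;
- $x[y]$ meets the closed set $F^c$;
- the restriction of $x[y]$ to $[0,s]$ depends only on the a.e. class of $y|_{[0,s]}$.

The function $x=x[y]$ is a uniform limit of a subsequence of the $x_k[y]$. So for all $p\in\mathbb R^n$ and $a<b$,
$$p\cdot(x(b)-x(a))\le\int_a^b\max_{z\in Z}\,p\cdot f(x(s),y(s),z)\,ds .$$
Differentiating for all rational $p$ and using convexity gives $x'(s)\in f(x(s),y(s),Z)$ a.e.

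Let $\beta(y)(s)$ be the lexicographically least $z\in Z$ with $x'(s)=f(x(s),y(s),z)$. This is a semialgebraic function of $(x(s),x'(s),y(s))$, so $\beta(y)$ is measurable. The map $\beta$ is nonanticipative and forces $F^c$ from $\xi$ in $G$. This contradicts validity and proves the claim.

Now (3) holds with $\varepsilon=1/k$ and
$$S=\{x:\operatorname{dist}(x,F^c)\ge\varepsilon\}\cap\big(\Omega\cup\{t\ge T_0+2\}\big).$$

**Step 2: the kernel** (compare [8]). Let $D=\bigcap_{\eta>0}[G_\varepsilon]S^\eta$. Then $K\subseteq D\subseteq S$.

If $\xi\notin D$, some strategy forces an exit from some $S^\eta$. By Grönwall's inequality, the same strategy forces an exit from $S^{\eta/2}$ from all nearby points. So $D$ is closed. Moreover, on a compact set disjoint from $D$, Angel can force an exit with one common $\eta$ and one common horizon.

We claim that
$$h(q,u-q)\le-\varepsilon|u-q|\quad\text{whenever $q$ is a nearest point of $D$ to $u$}.\tag{4}$$
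Otherwise put $p=u-q$ and $\kappa=h(q,p)+\varepsilon|p|>0$. Starting from $q$, Angel plays $d=\varepsilon p/|p|$ and the lexicographically least $z$ maximizing $p\cdot f(q,y(t),z)$. Uniformly in Demon's control,
$$|x(\tau)-u|^2\le|p|^2-2\kappa\tau+O(\tau^2).$$
For a small fixed $\tau$, the point $x(\tau)$ therefore lies in a fixed closed ball about $u$ of radius less than $|p|$. That ball is disjoint from $D$. At time $\tau$ Angel switches to an exit strategy for $x(\tau)$. This shows $q\notin D$, a contradiction.

**Step 3: finitely many balls.** Put $D_0=D$ in case (R) and $D_0=D\cap\{t\le T_0+1\}$ in case (B). This set is compact. If it is empty, take $C=H$.

Otherwise let $L$ be a Lipschitz constant of $f$ on $D_0^1$. Choose a rational $r\in(0,1/2)$ with $2r<\varepsilon$ and $Lr<\varepsilon$. Choose finite sets $E_k\subset\mathbb Q^n$ at Hausdorff distance at most $r/k$ from $D_0$, and put
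$$C_k=H\cup E_k^{\,r}.$$
By (3), $K\subseteq D\subseteq C_k\subseteq F$. We show that $\mathrm{Lead}(C_k)$ holds for large $k$.

Let $x$ be a nearest point of $C_k$ to $u\ne x$. If $x\in H$, then $u-x$ points in the negative $t$-direction, so $h(x,u-x)<0$. If $x\notin H$, then $u-x$ is a positive multiple of $x-q$ for some $q\in E_k$, and $|x-q|=r=\operatorname{dist}(x,E_k)$.

Suppose the condition fails for infinitely many $k$. A limit of the offending pairs gives $x$ and $q\in D_0$ with
$$|x-q|=r=\operatorname{dist}(x,D_0),\qquad h(x,x-q)\ge0 .$$
In case (B) the point $x$ has $t\le T_0$, so it has distance at least $1$ from $D\setminus D_0$. In both cases, then, $q$ is a nearest point of $D$ to $x$. By (4),
$$h(x,x-q)\le h(q,x-q)+Lr^2\le-\varepsilon r+Lr^2<0,$$
a contradiction. ∎

### 3.3 Comparison with DGI

Let $I$ satisfy (1). For $\xi\in K$ put $C_\xi=\{x:g_i(x)\ge g_i(\xi)\text{ for all }i\}$. Then $\xi\in C_\xi\subseteq I\subseteq F$.

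Let $x$ be a nearest point of $C_\xi$ to $u$. Replacing $u$ by $(u+x)/2$, we may assume that it is the only one. Let $x_k$ minimize
$$a\mapsto|a-u|^2+k\sum_i\max(0,g_i(\xi)-g_i(a))^2 .$$
The minimum is at most $|x-u|^2$, so $x_k\to x$. By stationarity, $u-x_k$ is a nonnegative combination of the vectors $-\nabla g_i(x_k)$. Hence (1) gives $h(x_k,u-x_k)\le0$. Passing to the limit proves $\mathrm{Lead}(C_\xi)$.

For strictness, take
$$t'=1,\qquad x'=z+\max(0,\min(t,2))\,y,\qquad y,z\in[-1,1].$$
In coordinates $(t,x)$, let $K=\{(0,0)\}$ and $F=\mathbb R^2\setminus\{(3/2,0)\}$. From time $1$, Demon holds $y=1$ if $x(1)\ge0$ and $y=-1$ otherwise. This gives $|x(3/2)|\ge1/8$. So LI proves $K\to[G]F$, by case (B).

Any polynomial $g$ occurring in (1) satisfies $g_t+(t-1)|g_x|\ge0$ for $0\le t\le2$. For $0\le t\le1$ it is therefore nondecreasing along each curve $x=a(t-t^2/2)$ with $|a|\le1$. Thus $g(1,x)\ge g(0,0)$ for $|x|\le1/2$.

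For $\delta>0$, minimize $g+\delta t$ over the triangle $1\le t\le3/2$, $|x|\le(3/2-t)/2$. At a minimum with $t>1$, both directions $(-1,\pm1/2)$ stay in the triangle. This would give $g_t+|g_x|/2\le-\delta$, which is impossible. So the minimum lies on $t=1$. Letting $\delta\to0$ gives $g(3/2,0)\ge g(0,0)$. Every $I$ that satisfies (1) and contains $(0,0)$ therefore contains $(3/2,0)$. ∎

## 4. Proof of Theorem 2

In this section, *definable* without qualification means first-order definable without parameters in $(\mathbb R,+,\cdot,<,\mathbb Z)$. This structure interprets second-order arithmetic. We code finite and infinite sequences of reals by reals in the usual definable way.

### 4.1 Discrete games

For $\mathcal A\subseteq\mathbb R^m\times\mathbb R^{\mathbb N}$, let $\Gamma_e(\mathcal A)$ be the following game. Angel and Demon alternately choose reals $u_0,u_1,\dots$, with Angel first. Demon wins if $(e,u)\in\mathcal A$.

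**Lemma 5.** For each $\mathrm{dGL}_{HG}$ formula $\varphi(e)$ there is a definable Borel set $\mathcal A$ such that Demon has a winning strategy in $\Gamma_e(\mathcal A)$ if $\varphi(e)$ holds, and Angel has one otherwise.

*Proof.* Let $e\in\mathbb R^m$ list all variables of $\varphi$. Consider the transition system on $\mathbb R^m$ whose relations are the assignments in $\varphi$, reachability along its differential equations, and arbitrary change of one coordinate. These relations are definable and Borel. For a differential equation, reachability is $\sigma$-compact by Arzelà–Ascoli, and it is definable by quantifying over codes of continuous solutions.

The semantic clauses of [1] translate $\varphi$ into a modal $\mu$-calculus formula over this system, with semialgebraic atoms (see also [12]). In particular, $\langle\alpha^*\rangle\psi$ becomes $\mu X.(\psi\vee\langle\alpha\rangle X)$, and $\langle\alpha^d\rangle\psi$ becomes $\neg\langle\alpha\rangle\neg\psi$.

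We use the standard evaluation theorem [13]. On any transition system, a $\mu$-calculus formula has an evaluation parity game with finitely many priorities, whose positions are pairs of a subformula and a state. The verifier has a winning strategy where the formula is true, and the refuter has one where it is false.

Let Demon be the verifier, and code positions in $\mathbb R^{m+1}$. In each block of $2(m+1)$ moves both players propose a position. Only the proposal of the owner of the current position counts. Terminal positions are owned by their loser. The first player to make an illegal move loses, and if there is none the parity condition decides. This winning condition is definable and Borel. ∎

An *arena* is a semialgebraic relation $M(e,p,a,q)$, with $p,a,q\in\mathbb R^k$, which implies $q_1\in\{0,1\}$. Play starts at $p_0=0$. In round $n\ge0$, Angel chooses $a_n$ and then Demon chooses $p_{n+1}$. The play is *legal* if $M(e,p_n,a_n,p_{n+1})$ holds for all $n$. Its $n$th *output* $b_n$ is the first coordinate of $p_{n+1}$.

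We describe arenas as programs. A position holds a program counter and finitely many real registers, and Angel's binary choices are read from signs.

**Lemma 6.** For every definable $X\subseteq\mathbb R^m$ there is an arena in which Demon can force a legal play if $e\in X$, and Angel can force an illegal one if $e\notin X$.

*Proof.* Write $X$ in prenex form. Take the matrix to be a positive combination of polynomial sign conditions and literals $\theta\in\mathbb Z$ and $\theta\notin\mathbb Z$, with $\theta$ a polynomial. Angel resolves $\forall$ and $\wedge$. Demon resolves $\exists$ and $\vee$.

At a sign condition, Demon may idle if it is true and has no legal move otherwise. At an integer literal, a register runs through $|\theta|,|\theta|-1,|\theta|-2,\dots$. For $\theta\in\mathbb Z$, values in $(0,1)$ are illegal. For $\theta\notin\mathbb Z$, the value $0$ is illegal. The play is legal exactly when the literal reached is true. ∎

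For $\mathcal B\subseteq\mathbb R^m\times\{0,1\}^{\mathbb N}$, let $\Gamma_e(M,\mathcal B)$ be the game in which Demon wins if the play is legal and $(e,b)\in\mathcal B$.

**Lemma 7.** For every definable $\mathcal A$ there are an arena $M$ and a definable $\mathcal B$ such that a player with a winning strategy in $\Gamma_e(\mathcal A)$ also has one in $\Gamma_e(M,\mathcal B)$.

*Proof.* Computably enumerate $\mathbb N\times\mathbb Q$ as $(i_n,r_n)$, with $i_n\le n$. Let $\kappa_n(u)=1$ if $u_{i_n}>r_n$, and $\kappa_n(u)=0$ otherwise. The map $\kappa:\mathbb R^{\mathbb N}\to\{0,1\}^{\mathbb N}$ is injective, and $\kappa(u)$ is never eventually zero. Put
$$\mathcal B=\{(e,b):b\text{ is eventually zero}\}\cup\{(e,\kappa(u)):(e,u)\in\mathcal A\}.$$

The arena keeps a code $\ell$ of the history, initially the empty sequence. In an ordinary round, Angel plays a real $a$ and Demon supplies a new code $\ell'$ and an output bit $b$. The position records $(\ell,a,\ell',b)$. This tuple represents the following definable claim:

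> $\ell$ codes a sequence of some even length $2n$; $\ell'$ codes its extension by $a$ and one further real; and $b$ is the value of $\kappa_n$ on that extension.

In the next round Angel may continue from $\ell'$ or challenge the claim. A challenge transfers play permanently to the arena of Lemma 6 for this claim, with all further outputs zero.

If Demon has a winning strategy in $\Gamma_e(\mathcal A)$, he follows it and makes only true claims. He then wins with or without a challenge. If Angel has one, she follows it and challenges the first false claim, which lets her force an illegal play. If no claim is false, the output is $\kappa(u)$ with $(e,u)\notin\mathcal A$, and she wins again. ∎

### 4.2 Three devices

**Names.** For $U=(U_0,\dots,U_k)$, put $\bar U=(U_1,\dots,U_k)/U_0$ if $U_0\ne0$, and $\bar U=0$ otherwise. A *name* of $p\in\mathbb R^k$ is a vector $U$ with $U_0\ne0$ and $\bar U=p$. Every $p$ has arbitrarily small names.

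**Closed tests.** Write a semialgebraic set $N$ as a finite union of sets $\{g_0=0,g_1>0,\dots,g_l>0\}$. Obtain $N[v]$ by replacing every $g_i>0$ with $g_i\ge v^2$. Membership in $N[v]$ is a closed condition on the point and $v$ jointly. Moreover:

- (T1) If $v\neq0$, then $N[v]\subseteq N$.
- (T2) Each point of $N$ lies in $N[v]$ for all sufficiently small $|v|$.

**Gates.** For $(c,s)\in\mathbb R^2$, let $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ be the positive parts of
$$\min(c,s),\quad\min(-c,s),\quad\min(-c,-s),\quad\min(c,-s).$$
Thus $\gamma_i>0$ exactly on the $i$th open quadrant.

### 4.3 The continuous simulation

**Lemma 8.** For every arena $M$ and definable $\mathcal B$ there are an affine game $G$, a closed semialgebraic $F$ and a rational $\xi_0$ with the following property. If Demon has a winning strategy in $\Gamma_e(M,\mathcal B)$, then $(e,\xi_0)\in[G]F$. If Angel has one, then $(e,\xi_0)\notin[G]F$.

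*Proof.* One module plays $M$ before time $1$ and accumulates its output in a real number. A second module checks that number before time $2$.

**Construction.** Put
$$\mu_n=e^{-4\pi n}\int_{3\pi/2}^{2\pi}e^{-2\theta}\min(|\cos\theta|,|\sin\theta|)\,d\theta .$$
The map $b\mapsto\sum_n b_n\mu_n$ is computable. It is injective on $\{0,1\}^{\mathbb N}$ because $\mu_{n+1}<\mu_n/2$. So
$$X=\Big\{\big(e,\textstyle\sum_n b_n\mu_n\big):(e,b)\in\mathcal B\Big\}$$
is definable. Let $M_1=M$, and let $M_2$ be the arena of Lemma 6 for $X$.

The game has $e'=0$, $t'=1$, and two modules $j=1,2$ with separate variables and controls. Module $j$ has scalar variables $c,s,v,r,w_1,w_2,w_3$ and name registers $P,A,Q$. Its equations are
$$
\begin{aligned}
&c'=y_1,\qquad s'=y_2,\\
&P'=\gamma_1y_P,\qquad A'=\gamma_2z_A,\qquad Q'=\gamma_3y_Q,\\
&v'=(\gamma_3+\gamma_4)y_v+\gamma_4z_v,\qquad r'=\gamma_4y_r,\\
&w_1'=(j-t)y_1+c+s,\qquad w_2'=(j-t)y_2-c+s,\\
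&w_3'=\gamma_4(Q_0y_r-Q_1).
\end{aligned}
$$
Each coordinate of $y$ ranges over $[-2,2]$, and each coordinate of $z$ over $[-1,1]$. The vector $\xi_0$ sets $c=1$ in both modules and sets all other variables except $e$ to $0$.

To make $f$ bounded, clip the state variables on the right-hand sides to $[-20,20]$. This has no effect for $t\le2$, because then $|c|,|s|\le5$ and $|Q_i|\le20$. The game is affine.

Let $e_1=e$, and let $e_2=(e,r)$, with $r$ taken from module 1. Let $N_j$ be the condition
$$Q_0\ne0\ \wedge\ M_j(e_j,\bar P,\bar A,\bar Q).$$
The postcondition $F$ requires, in both modules,
$$w_1=w_2=w_3=0,\qquad t>j\to c=s=0,\qquad\gamma_2>0\to P=Q,\qquad\gamma_4>0\to N_j[v].$$
Each implication has an open hypothesis and a closed conclusion, so $F$ is closed.

**The schedule.** For $t<j$, the condition $w_1=w_2=0$ is equivalent to a linear differential equation for $(c,s)$. Its unique solution is
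$$(c,s)=e^{-\theta}(\cos\theta,\sin\theta),\qquad\theta=-\log(1-t/j).\tag{5}$$
This curve has speed $\sqrt2/j$, which Demon can realize.

*Phase $i$ of round $n$* is the fixed time interval on which $\theta-2\pi n\in((i-1)\pi/2,\,i\pi/2)$. Along (5), only $\gamma_i$ is nonzero in that phase, and its time integral there is $je^{(4-i)\pi}\mu_n\ge\mu_n$. So the register released by $\gamma_i$ can be moved by any vector of norm at most $\mu_n$, using a constant control of norm at most $1$.

Call a name *$n$-small* if its norm is at most $\mu_{n+2}/2$. The first phase of module 2 ends at time $2(1-e^{-\pi/2})>1$. On a trajectory in $F$, module 1 is frozen by then, so $e_2$ is constant whenever it is tested.

**Suppose Demon has a winning strategy.** Against any $\beta$, he follows (5) and plays in steps. In round $n$ of a module he acts as follows.

1. In phase 1 he moves $P$ to $Q$. These registers are zero or hold small names from rounds $n-2$ and $n-1$, so the distance is at most $\mu_n$. Now $\bar P=p_n$.
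2. In phase 2 he waits. At its end he reads $a_n=\bar A$.
3. In phase 3 he moves $Q$ to an $n$-small name of his strategy's reply $p_{n+1}$. He also moves $v$ to $0$. Angel has no influence in this phase.
4. In phase 4 he holds $y_r=b_n=Q_1/Q_0$, so $w_3'=0$. He divides the phase into steps of length at most $\tau$. On each step he holds $y_v=-2$ if $v\ge0$ at its start, and $y_v=2$ otherwise. Since $\gamma_4\le1$, this keeps $|v|\le3\tau$.

In phase 4 he takes $\tau$ small enough that $N_j[v]$ holds, using (T2). He also ensures $3\tau\le\mu_{n+1}$, so that he can reset $v$ in the next round. After time $j$ he sets all controls of module $j$ to zero, which freezes it.

Module 1 produces a legal play with $(e,b)\in\mathcal B$, and it ends with $r=\sum b_n\mu_n$. So $e_2\in X$. Until time $1$, module 2 needs only its clock controls, because there $P=Q=0$. From then on Demon uses the strategy from Lemma 6. The trajectory stays in $F$ forever.

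**Suppose Angel has a winning strategy.** She takes $T=2$. She always plays $z_v=1$ if $y_v\ge0$, and $z_v=-1$ otherwise.

At the scheduled start of phase 2 of round $n$, she reads $p_n=\bar Q$ and determines her strategy's move $a_n$. During that phase she holds the constant $z_A$ that, under (5), moves $A$ from her previous name (initially $0$) to an $n$-small name of $a_n$. At other times $z_A=0$. In module 2 she uses a winning strategy from Lemma 6 if $e_2\notin X$ at time $1$, and a fixed arbitrary strategy otherwise. This defines a nonanticipative strategy against all controls of Demon.

Suppose a resulting trajectory stays in $F$ on $[0,2]$. Then (5) holds. Phase 2 enforces $\bar P=p_n$. Throughout phase 4 the registers are constant, with
$$\bar P=p_n,\qquad\bar A=a_n,\qquad\bar Q=p_{n+1}.$$
In that phase $|v'|\ge\gamma_4>0$ a.e., so $v\ne0$ at some time. By (T1), $N_j$ holds. Hence both modules produce legal plays.

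Since $Q_0\ne0$, the condition $w_3=0$ forces $y_r=b_n$ a.e. in phase 4. So module 1 ends with $r=\sum b_n\mu_n$. Angel's strategy ensures $(e,b)\notin\mathcal B$, and injectivity gives $e_2\notin X$. But then the play in module 2 cannot be legal, a contradiction. ∎

### 4.4 Conclusion

Lemmas 5, 7 and 8 prove Theorem 2(a). In particular, $\varphi$ is equivalent to the $\mathrm{dGL}_{DG}$ formula $\exists\xi\,(\xi=\xi_0\wedge[G]F)$, where $\xi$ lists the new variables.

For (b), take a definable set $\mathcal U\subseteq\mathbb R\times\mathbb R\times\mathbb R^{\mathbb N}$ whose sections $\mathcal U_d$ include all Borel subsets of $\mathbb R\times\mathbb R^{\mathbb N}$. The standard universal $\Sigma^1_1$ set has this property [14]. Apply Lemmas 7 and 8 to $\mathcal U$, with $e=(d,x)$, and put
$$W=\{(d,x):(d,x,\xi_0)\in[G]F\}.$$

Suppose $[G]F$ were definable in $\mathrm{dGL}_{HG}$ with parameters. Then so would be $\{x:(x,x)\notin W\}$. Apply Lemma 5 to a defining formula and fix all variables other than $x$. The resulting Borel set is some $\mathcal U_d$.

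If $(x,x)\notin W$, Demon has a winning strategy in $\Gamma_{(d,x)}(\mathcal U)$, so $(d,x)\in W$. If $(x,x)\in W$, Angel has one, so $(d,x)\notin W$. Taking $x=d$ gives a contradiction. ∎

## 5. Proof of Theorem 3

By Kleene's theorem, it is $\Sigma^1_1$-complete to decide whether a primitive recursive tree on $\mathbb N$ has an infinite branch. Given such a tree, with nodes coded by natural numbers, consider a program with real registers that repeats the following loop.

1. Guess a real $m$ and a real amount of fuel, and clear the work registers.
2. Run a counter program that checks that $n,m\in\mathbb N$ and that $m$ is a child of $n$ in the tree. Each step uses one unit of fuel. Block if the fuel becomes negative or the check fails.
3. Set $n:=m$.

The step relation $R$ of this program is semialgebraic and is computable from the tree. Because of the fuel, an infinite run from *any* configuration completes the loop infinitely often. So the tree has an infinite branch if and only if there is a sequence $(q_n)$ with $R(q_n,q_{n+1})$ for all $n$.

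We run the schedule of Section 4 outward from its accumulation point. Let $N=\{(P,Q):R(\bar Q,\bar P)\}$. Let $\nu(P,Q,v)\ge0$ be a term, built with $\min$ and $\max$, that vanishes exactly when $(P,Q)\in N[v]$.

Demon has controls $y_\sigma\in[0,1]$ and $y_v\in\{-1,1\}$, and all his other control coordinates lie in $[-2,2]$. Angel has no input. The equations are
$$\sigma'=y_\sigma,\quad c'=y_1,\quad s'=y_2,\quad P'=\gamma_1y_P,\quad Q'=\gamma_3y_Q,\quad v'=y_v,$$
$$w'=|\sigma y_1-(c-s)y_\sigma|+|\sigma y_2-(c+s)y_\sigma|+y_\sigma\big(\gamma_2|P-Q|^2+\gamma_4\nu\big).$$
Clip the state variables on the right to $[-1,1]$. This has no effect on the compact set
$$F=\{w=0,\ \ 0\le\sigma\le1,\ \ c^2+s^2=\sigma^2,\ \ |v|,|P|,|Q|\le\sigma\}.$$

From a point of $F$ with $\sigma>0$, Demon stays in $F$ forever. He lets $v$ bounce in $[-\sigma,\sigma]$ and sets all other controls to zero. The only other point of $F$ is the origin. So $F$ is invariant exactly when some trajectory from the origin stays in $F$ for a positive time. We show that this happens exactly when $R$ has an infinite run.

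**From a trajectory to a run.** An absolutely continuous function has derivative zero a.e. on its zero set. Since $|v'|=1$ a.e., we have $v\ne0$ a.e. As $\sigma\ge|v|$ is nondecreasing, $\sigma(t)>0$ for all $t>0$.

With $\zeta=c+is$, the condition $w=0$ gives $\sigma\zeta'=(1+i)\sigma'\zeta$. Hence $\zeta=\sigma e^{i\theta}$ with $\theta=\log\sigma+\text{const}$. The angle $\theta$ is nondecreasing and tends to $-\infty$ as $t\downarrow0$. So the trajectory contains infinitely many complete rounds through the four quadrants. Number them $0,1,2,\dots$ backward in time, and let $q_n$ be $\bar Q$ at the end of round $n$.

In each phase, $y_\sigma>0$ on a set of positive measure. The register $P$ changes only in phase 1, and $Q$ only in phase 3. So $w=0$ forces $P=Q$ in phase 2 and, by (T1), $(P,Q)\in N$ in phase 4. In phase 4 of round $n$ we have $\bar Q=q_n$ and $\bar P=q_{n+1}$. Therefore $R(q_n,q_{n+1})$.

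**From a run to a trajectory.** On $(0,1]$ put $\sigma=t$ and $\zeta=te^{i\log t}$. Let round $n$ be the interval $-2\pi(n+1)<\log t\le-2\pi n$.

Choose names $U_n$ of $q_n$. In round $n$, move $P$ from $U_{n+2}$ to $U_{n+1}$ in phase 1, and move $Q$ from $U_{n+1}$ to $U_n$ in phase 3, using constant controls. Each name occurs in at most three rounds. So the names can be chosen small enough to respect the control bounds and $|P|,|Q|\le\sigma$.

In each round let $v$ zigzag from $0$ to $0$ at unit speed. Take the amplitude small enough that $|v|\le\sigma$ and, by (T2), $\nu=0$ in phase 4. The resulting path is Lipschitz, lies in $F$, and tends to the origin as $t\downarrow0$. This proves (a).

**Proof of (b).** Add a clock $t'=1$, and let $K$ be the origin.

With the closed postcondition $F\vee t\ge1$, the formula is valid exactly when the tree has an infinite branch. The convexity hypothesis holds trivially, because Angel has no input. So the closed case is $\Sigma^1_1$-hard.

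For the open case, give all controls to Angel instead. Add a variable $u$, initially $0$, whose derivative is a bounded nonnegative term vanishing exactly on $F$. Use the open postcondition $\neg(t=1\wedge u=0)$, which contains $\{t\ge2\}$. Angel wins exactly when some trajectory stays in $F$ on $[0,1]$. So without convexity, validity is $\Pi^1_1$-hard. ∎
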